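\documentclass[reqno]{amsart}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title[A short proof of gradient estimates]{A short proof of gradient
estimates for very weak solutions to general quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local gradient estimate of Byun
and Lim for very weak solutions to quasilinear elliptic equations with Orlicz
growth. One level set inequality, integrated against one weight, treats the
exponents below and above the natural one together. The proof needs no
Muckenhoupt weights, Gehring lemma, comparison problem or exit time argument.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the integrability of the gradient of solutions to
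\begin{equation}\label{maineq}
\mathrm{div\,}A(x,Du)=\mathrm{div\,}\left(\frac{\varphi'(|\ff|)}{|\ff|}\ff\right)
\quad\textrm{in}\ \Omega,
\end{equation}
on a bounded open set $\Omega\subset\mr^n$, $n\geq2$. The growth is described
by an increasing convex function $\varphi\in C^1([0,\infty))\cap
C^2((0,\infty))$ such that, for some $s=s_\varphi\geq1$,
\begin{equation}\label{young}
\varphi(0)=0,\qquad \frac1s\leq\frac{t\varphi''(t)}{\varphi'(t)}\leq s
\quad(t>0).
\end{equation}
The map $A:\Omega\times\mr^n\to\mr^n$ is Carath\'eodory, and there are
constants $0<\nu\leq L$ with
\begin{equation}\label{structure}
\begin{cases}
|A(x,\xi)|\leq L\varphi'(|\xi|),\\
\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle
\geq\nu\varphi''(|\xi|+|\zeta|)|\xi-\zeta|^2
\end{cases}
\end{equation}
for a.e.\ $x\in\Omega$ and all $\xi,\zeta\in\mr^n\setminus\{0\}$. The
dependence on $x$ is merely measurable. Byun and Lim \cite{BL} found a
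$\delta_0>0$ such that every distributional solution with
$\varphi(|Du|)\in L^{1-\delta_0}(\Omega)$ satisfies
\begin{equation}\label{implication}
\varphi(|\ff|)\in L^q(\Omega)\implies\varphi(|Du|)\in L^q_{\mathrm{loc}}(\Omega)
\qquad(|q-1|\leq\delta_0).
\end{equation}
Our purpose is to give a simpler proof of their theorem, estimate included.

For solutions of finite energy and $q>1$, results of this kind go back to
Meyers \cite{Me} and Gehring \cite{Ge}; see \cite{DE} for Orlicz growth. For
$\varphi(t)=t^p$, the theory below the natural exponent is due to Iwaniec and
Sbordone \cite{IS}, who used the Hodge decomposition, and to Lewis \cite{Le},
who used Lipschitz truncation; see also \cite{AP}. The proof of
\eqref{implication} in \cite{BL} applies Lewis's method three times, together
with weighted maximal inequalities. The first application, followed by
Gehring's lemma, gives higher integrability for the homogeneous equation. The
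second leads to the solvability of a Dirichlet problem, and the third gives a
comparison estimate. An exit time argument then combines these results. The
later works \cite{BBK,Ka} on double phase systems also rely on Lipschitz
truncation followed by Gehring's lemma.

Here we test the equation with a single family of truncations and estimate $u$
directly. Let $v$ be a cut-off of $u$, let $F$ be the divergence free field
given by \eqref{maineq}, and let $H$ be the pointwise maximum of $|Du|$ and a
large multiple of the lower order terms. Truncation bounds the
\emph{absolute value} of $\int_{\{H\leq\lambda\}}\langle F,Dv\rangle\,dx$. We
may therefore integrate in $\lambda$ against the derivative of a weight which
is not monotone, and we choose
$\omega=\min\{\varphi^{q-1},k\varphi^{-\delta}\}$. The second entry makes all
integrals finite, and the first produces the exponent $q$ as $k\to\infty$. As
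the weight is evaluated at $H$, and not at a maximal function, the remaining
estimates are pointwise. The outcome is a Caccioppoli inequality at the
exponent $q$ itself.

Several of the ideas involved are known. Lipschitz truncation goes back to
Acerbi and Fusco \cite{AF}, the form we use to \cite{Zh,FJM}, and integration
over the truncation level to Lewis \cite{Le}. The closest model for our
argument is the proof by Faraco and Zhong \cite{FZ} of the self-improving
regularity of quasiregular mappings, where truncation yields Caccioppoli
inequalities on both sides of the natural exponent. Schiffer \cite{S1,S2} also
derives higher integrability directly from truncation, and uses the weak type
inequality to return from the level sets of the maximal function to those of
the function itself. Schiffer and Sharif \cite{SS} have recently refined
Lewis's method for systems with Orlicz growth, including growth close to
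linear; we have seen only excerpts of their preprint and cannot compare the
arguments in detail. Cutting off a weight at a height $k$ is a standard device,
used in \cite{BL} as well. Our contribution is the choice of $H$ and $\omega$
which lets these ideas give the whole theorem of \cite{BL}, with its data term,
in one step.

Section \ref{Sec2} fixes the notation and states the theorem. Section
\ref{Sec3} contains three standard lemmas, with their proofs. The level set
inequality and its weighted form are obtained in Section \ref{Sec4}, and the
theorem is deduced in Section \ref{Sec5}.

\section{Notations and main results}\label{Sec2}
Put
\begin{equation}\label{Fdef}
F:=A(x,Du)-\frac{\varphi'(|\ff|)}{|\ff|}\ff,
\end{equation}
the last term being zero where $\ff=0$. We call $u\in W^{1,1}(\Omega)$ a very
weak solution to \eqref{maineq} if $\varphi'(|Du|)$ and $\varphi'(|\ff|)$ are
integrable on $\Omega$, so that $F\in L^1(\Omega;\mr^n)$, and
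\begin{equation}\label{weak}
\int_\Omega\langle F,D\psi\rangle\,dx=0\qquad(\psi\in C_0^\infty(\Omega)).
\end{equation}

We write $B_r(x)$, or $B_r$, for an open ball of radius $r$, and
$\overline v_E=\fint_Ev\,dx$ for the mean of $v$ over $E$. The space
$L^{\varphi^q}(\Omega)$ consists of the measurable $v$ with
$\int_\Omega[\varphi(|v|)]^q\,dx<\infty$, and $v\in W^{1,\varphi^q}(\Omega)$
means that $v$ and its weak gradient lie in $L^{\varphi^q}(\Omega)$. The letter
$c$ denotes a constant depending only on $n,s,\nu,L$. In particular it does not
depend on the parameters $\delta,q,k$ below, unless this is displayed.

The following is the main theorem of \cite{BL}.

\begin{theorem}\label{mainthm}
Assume \eqref{young} and \eqref{structure}. There is
$\delta_0=\delta_0(n,s,\nu,L)>0$ with the following property. Let
$q\in[1-\delta_0,1+\delta_0]$ and $\ff\in L^{\varphi^q}(\Omega;\mr^n)$, and let
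$u\in W^{1,\varphi^{1-\delta_0}}(\Omega)$ be a very weak solution to
\eqref{maineq}. Then $u\in W^{1,\varphi^q}_{\mathrm{loc}}(\Omega)$, and for
every ball $B_R\subset\Omega$,
\begin{equation}\label{final}
\fint_{B_{R/2}}[\varphi(|Du|)]^q\,dx\leq c\left[
\left(\fint_{B_R}[\varphi(|Du|)]^{1-\delta_0}\,dx\right)^{\frac q{1-\delta_0}}
+\fint_{B_R}[\varphi(|\ff|)]^q\,dx\right]
\end{equation}
with $c=c(n,s,\nu,L)$.
\end{theorem}

The proof uses the monotonicity of $A$ only through the coercivity
\eqref{coercive} below. Hence the theorem also holds for nonlinearities which
have the growth in \eqref{structure} and are merely coercive.

\section{Preliminaries}\label{Sec3}
We quote two classical inequalities. The maximal function
$\mathcal M(g)(x)=\sup_{r>0}\fint_{B_r(x)}|g|\,dy$ satisfies
\begin{equation}\label{weaktype}
|\{\mathcal M(g)>\lambda\}|\leq\frac{c(n)}\lambda\int_{\mr^n}|g|\,dx
\qquad(\lambda>0),
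\end{equation}
see \cite[Chapter I, Theorem 1]{St}. If $B$ is a ball and $v\in W^{1,1}(B)$,
then
\begin{equation}\label{potential}
|v(x)-\overline v_B|\leq c(n)\int_B\frac{|Dv(y)|}{|x-y|^{n-1}}\,dy
\qquad(\textrm{a.e. }x\in B),
\end{equation}
see \cite[Lemma 7.16]{GT}. Integrating \eqref{potential} over $B$ gives
Poincar\'e's inequality in $W^{1,1}(B)$.

From now on $\delta$ and $q$ are such that
\begin{equation}\label{range}
0<\delta\leq\hat\delta:=\min\left\{\frac1{2s(1+s)},\frac1{2n+1}\right\},
\qquad|q-1|\leq\delta.
\end{equation}

\begin{lemma}\label{elementary}
The function $\varphi^{1-\delta}$ is convex. For $t\geq0$ and
$0\leq a\leq1\leq b$,
\begin{gather}
\varphi'(at)\leq a^{1/s}\varphi'(t),\label{phi1}\\
\varphi(t)\leq t\varphi'(t)\leq(1+s)\varphi(t),\qquad
\varphi(bt)\leq b^{1+s}\varphi(t).\label{phi2}
\end{gather}
\end{lemma}

\begin{proof}
Integrating the bounds \eqref{young} for $(\log\varphi')'$ gives
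$a^s\varphi'(t)\leq\varphi'(at)\leq a^{1/s}\varphi'(t)$. Integration over
$a\in(0,1)$ gives the first part of \eqref{phi2}, and the second part follows
from $(\log\varphi)'\leq(1+s)/t$. Finally, for $t>0$ the second derivative of
$\varphi^{1-\delta}$ has the sign of
\[
\varphi''-\delta\frac{(\varphi')^2}\varphi
\geq\left(\frac1s-\delta(1+s)\right)\frac{\varphi'}t\geq0.\qedhere
\]
\end{proof}

In particular $\varphi'(0)=0$ and $A(x,0)=0$. Letting $\zeta\to0$ in
\eqref{structure}, we obtain
\begin{equation}\label{coercive}
\langle A(x,\xi),\xi\rangle\geq\frac\nu s\varphi(|\xi|)\qquad(\xi\in\mr^n).
\end{equation}

Next comes a Sobolev--Poincar\'e inequality; compare \cite[Theorem 7]{DE}.

\begin{lemma}\label{poincare}
If $u\in W^{1,1}(B_R)$ has mean zero, then
\[
\fint_{B_R}\left[\varphi\left(\frac{|u|}R\right)\right]^q dx\leq
c\left(\fint_{B_R}[\varphi(|Du|)]^{1-\delta}\,dx\right)^{\frac q{1-\delta}}.
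\]
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Extend $|Du|$ by zero, and let $K$ be the
multiple of $|z|^{1-n}\chi_{\{|z|<2\}}$ with integral one. By
\eqref{potential}, $|u|\leq cK*|Du|$ in $B_1$. Lemma \ref{elementary} and
Jensen's inequality give
\[
[\varphi(|u|)]^{1-\delta}\leq cK*[\varphi(|Du|)]^{1-\delta}\quad\textrm{in }B_1.
\]
By \eqref{range}, $\kappa:=q/(1-\delta)$ lies in $[1,1+\frac1n]$. Thus
$(n-1)\kappa\leq n-\frac1n$ and $\|K\|_{L^\kappa}\leq c$. We conclude by
$\|K*g\|_{L^\kappa}\leq\|K\|_{L^\kappa}\|g\|_{L^1}$.
\end{proof}

We need Lipschitz truncation only in its classical $W^{1,1}$ form
\cite{AF,Zh,FJM}.

\begin{lemma}\label{truncation}
Let $v\in W^{1,1}(\mr^n)$ vanish outside a ball $B$, and let $\lambda>0$. There
is a Lipschitz function $v_\lambda$ on $\mr^n$, vanishing outside $B$, such that
\[
|Dv_\lambda|\leq c\lambda\quad\textrm{a.e.},\qquad
|\{Dv_\lambda\neq Dv\}|\leq\frac c\lambda\int_{\{|Dv|>\lambda\}}|Dv|\,dx.
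\]
\end{lemma}

\begin{proof}
Let $G$ be the set of Lebesgue points $x\in B$ of $v$ with
$\mathcal M(|Dv|)(x)\leq2\lambda$. Since
$\mathcal M(|Dv|)\leq\lambda+\mathcal M(|Dv|\chi_{\{|Dv|>\lambda\}})$,
inequality \eqref{weaktype} gives
\begin{equation}\label{badset}
|B\setminus G|\leq\frac c\lambda\int_{\{|Dv|>\lambda\}}|Dv|\,dx.
\end{equation}
For $x\in G$ and $r>0$, summing Poincar\'e's inequality over the balls
$B_{2^{-j}r}(x)$, $j\geq0$, we get
\begin{equation}\label{telescope}
\fint_{B_r(x)}|v-v(x)|\,dz\leq c\lambda r.
\end{equation}
Let $y\neq x$ and $r=|x-y|$. As $B_r(y)\subset B_{2r}(x)$, we also have
$\fint_{B_r(y)}|v-v(x)|\,dz\leq c\lambda r$. If $y\in G$, this and
\eqref{telescope} at $y$ give $|v(x)-v(y)|\leq c\lambda r$. If $y\notin B$,
then $v$ vanishes on at least half of $B_r(y)$, and so
$|v(x)|\leq c\lambda r$. Hence $v$ is $c\lambda$-Lipschitz on
$X=G\cup(\mr^n\setminus B)$, and
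\[
v_\lambda(x):=\inf_{y\in X}\{v(y)+c\lambda|x-y|\}
\]
is a $c\lambda$-Lipschitz function which equals $v$ on $X$. Then
$Dv_\lambda=Dv$ a.e.\ on $X$, and \eqref{badset} finishes the proof.
\end{proof}

\section{Level sets and weights}\label{Sec4}
In this section $F\in L^1(\Omega;\mr^n)$ satisfies \eqref{weak}, $B$ is a ball
with $\overline B\subset\Omega$, and $v\in W^{1,1}(\mr^n)$ vanishes outside $B$.
We suppose that $H:B\to[0,\infty)$ is measurable and that
\begin{equation}\label{majorant}
|Dv|\leq2H,\qquad|F|\leq(L+1)\varphi'(H)\qquad\textrm{a.e. in }B.
\end{equation}
Level sets of $H$ are taken within $B$.

\begin{lemma}\label{level}
For every $\lambda>0$,
\[
\left|\int_{\{H\leq\lambda\}}\langle F,Dv\rangle\,dx\right|
\leq c\int_{\{H>\lambda\}}\left(\frac\lambda H\right)^{1/s}\varphi(H)\,dx.
\]
\end{lemma}

\begin{proof}
Let $w=v_{2\lambda}$ be given by Lemma \ref{truncation}. By mollification and
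dominated convergence, \eqref{weak} holds for $\psi=w$. Therefore
\[
\int_{\{H\leq\lambda\}}\langle F,Dv\rangle\,dx
=\int_{\{H\leq\lambda\}}\langle F,Dv-Dw\rangle\,dx
-\int_{\{H>\lambda\}}\langle F,Dw\rangle\,dx.
\]
The first integrand on the right is at most $c\lambda\varphi'(\lambda)$ in
absolute value, and it vanishes outside a set of measure at most
$c\lambda^{-1}\int_{\{H>\lambda\}}H\,dx$. The second is at most
$c\lambda\varphi'(H)$ in absolute value. So the right hand side is bounded in
absolute value by
\[
c\int_{\{H>\lambda\}}\big(H\varphi'(\lambda)+\lambda\varphi'(H)\big)\,dx.
\]
For $H>\lambda$, each of the two terms is at most
$(1+s)(\lambda/H)^{1/s}\varphi(H)$, by \eqref{phi1} and \eqref{phi2}.
\end{proof}

For $k\geq1$ and $t>0$ we now define
\begin{equation}\label{weight}
\omega(t):=\min\big\{[\varphi(t)]^{q-1},k[\varphi(t)]^{-\delta}\big\},\qquad
\Psi(t):=\omega(t)\varphi(t),
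\end{equation}
and we put $\omega(0)=\Psi(0)=0$. Then
$\Psi=\min\{\varphi^q,k\varphi^{1-\delta}\}$ is nondecreasing, and it increases
to $\varphi^q$ as $k\to\infty$.

\begin{lemma}\label{weighted}
If $[\varphi(H)]^{1-\delta}\in L^1(B)$, then
\[
\left|\int_B\omega(H)\langle F,Dv\rangle\,dx\right|
\leq c\,\delta\int_B\Psi(H)\,dx.
\]
\end{lemma}

\begin{proof}
The function $\omega$ is locally Lipschitz on $(0,\infty)$, tends to zero at
infinity, and satisfies $|\omega'|\leq\delta\omega\varphi'/\varphi$ a.e. This
has two consequences for $t>0$. First, since $\omega\leq k\varphi^{-\delta}$,
\begin{equation}\label{tail}
\int_t^\infty|\omega'(\lambda)|\,d\lambda\leq k[\varphi(t)]^{-\delta}.
\end{equation}
Second, \eqref{phi2} and \eqref{range} give
$\lambda|\omega'(\lambda)|/\omega(\lambda)\leq(1+s)\delta\leq\frac1{2s}$. Hence
$\omega(\lambda)\leq(t/\lambda)^{1/(2s)}\omega(t)$ for $0<\lambda\leq t$, and
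\begin{equation}\label{head}
\int_0^t|\omega'(\lambda)|\left(\frac\lambda t\right)^{1/s}d\lambda
\leq(1+s)\delta\,\omega(t)\int_0^t\left(\frac\lambda t\right)^{1/(2s)}
\frac{d\lambda}\lambda=2s(1+s)\delta\,\omega(t).
\end{equation}

Write $\omega(H)=-\int_H^\infty\omega'(\lambda)\,d\lambda$ where $H>0$. By
\eqref{majorant} and \eqref{phi2} we have
$|\langle F,Dv\rangle|\leq c\varphi(H)$. Thus the set $\{H=0\}$ does not
contribute, and \eqref{tail} and the hypothesis justify Fubini's theorem. With
Lemma \ref{level} we obtain
\begin{align*}
\left|\int_B\omega(H)\langle F,Dv\rangle\,dx\right|
&=\left|\int_0^\infty\omega'(\lambda)\int_{\{H\leq\lambda\}}
\langle F,Dv\rangle\,dx\,d\lambda\right|\\
&\leq c\int_B\varphi(H)\int_0^H|\omega'(\lambda)|
\left(\frac\lambda H\right)^{1/s}d\lambda\,dx,
\end{align*}
and \eqref{head} gives the claim.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{Sec5}

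\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\delta$ and $q$ satisfy \eqref{range}, let
$\ff\in L^{\varphi^q}(\Omega;\mr^n)$, and let
$u\in W^{1,\varphi^{1-\delta}}(\Omega)$ be a very weak solution. The value of
$\delta$ is fixed in \eqref{choice} below. Take $B_R\subset\Omega$; all balls in
this proof have the same center. Subtracting a constant, we assume that
$\overline u_{B_R}=0$. Set $\beta:=2(1+s)$ and
\[
\Lambda:=\left(\fint_{B_R}[\varphi(|Du|)]^{1-\delta}\,dx\right)^{\frac q{1-\delta}}
+\fint_{B_R}[\varphi(|\ff|)]^q\,dx<\infty.
\]

For $R/2\leq r<R$ let $\rho=(r+R)/2$. Choose $\eta\in C_0^\infty(B_\rho)$ with
$0\leq\eta\leq1$, $\eta=1$ on $B_r$ and $|D\eta|\leq4/(R-r)$. Let $F$ be as in
\eqref{Fdef}, and define
\[
v:=\eta u,\qquad
h:=\delta^{-s}\max\left\{|\ff|,\frac{4|u|}{R-r}\right\},\qquad
H:=\max\{|Du|,h\}.
\]
Since $q\leq2$, it follows from \eqref{phi2} and Lemma \ref{poincare} that
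\begin{equation}\label{lower}
\int_{B_R}[\varphi(h)]^q\,dx\leq c(\delta)\left(\frac R{R-r}\right)^\beta
|B_R|\Lambda.
\end{equation}
In particular $[\varphi(H)]^{1-\delta}\in L^1(B_R)$.

The factor $\delta^{-s}$ in $h$ makes the lower order terms small. Indeed, by
\eqref{phi1},
\[
|uD\eta|\leq\delta^sH\leq\delta H,\qquad
\varphi'(|\ff|)\leq\varphi'(\delta^sH)\leq\delta\varphi'(H).
\]
Hence \eqref{majorant} holds in $B=B_\rho$. Expanding
$Dv=\eta Du+uD\eta$ and using \eqref{coercive} and \eqref{phi2}, we also find
\begin{align*}
\langle F,Dv\rangle
&\geq\eta\langle A(x,Du),Du\rangle-L\varphi'(H)|uD\eta|-\varphi'(|\ff|)|Dv|\\
&\geq\frac\nu s\,\eta\,\varphi(|Du|)-c\,\delta\varphi(H).
\end{align*}
We multiply by $\omega(H)$, integrate over $B_\rho$ and apply Lemma
\ref{weighted}. This gives
\begin{equation}\label{energy}
\int_{B_r}\omega(H)\varphi(|Du|)\,dx\leq c_*\delta\int_{B_\rho}\Psi(H)\,dx,
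\qquad c_*=c_*(n,s,\nu,L).
\end{equation}
At each point either $H=|Du|$ or $H=h\geq|Du|$. As $\Psi$ is nondecreasing and
$\Psi\leq\varphi^q$, in both cases
\[
\Psi(|Du|)\leq\omega(H)\varphi(|Du|)+[\varphi(h)]^q,\qquad
\Psi(H)\leq\Psi(|Du|)+[\varphi(h)]^q.
\]
Writing $I(r):=\int_{B_r}\Psi(|Du|)\,dx$, we deduce from \eqref{energy} and
\eqref{lower} the Caccioppoli type inequality
\begin{equation}\label{caccioppoli}
I(r)\leq c_*\delta\,I(\rho)+c(\delta)\left(\frac R{R-r}\right)^\beta|B_R|\Lambda.
\end{equation}

We now choose
\begin{equation}\label{choice}
\delta=\delta_0:=\min\left\{\hat\delta,\frac1{2^{\beta+1}c_*}\right\},
\end{equation}
which depends only on $n,s,\nu,L$, and absorb the first term on the right in
the usual way. The quantity
\[
S:=\sup_{R/2\leq r<R}\left(\frac{R-r}R\right)^\beta I(r)
\]
is finite, because $\Psi\leq k\varphi^{1-\delta_0}$. Since $R-r=2(R-\rho)$,
\eqref{caccioppoli} yields $S\leq\frac12S+c|B_R|\Lambda$. Therefore
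\[
\int_{B_{R/2}}\min\big\{[\varphi(|Du|)]^q,k[\varphi(|Du|)]^{1-\delta_0}\big\}\,dx
=I(R/2)\leq2^\beta S\leq c|B_R|\Lambda,
\]
with $c$ independent of $k$. Letting $k\to\infty$ gives \eqref{final} by
monotone convergence. Finally, Lemma \ref{poincare} and \eqref{phi2} show that
$u\in L^{\varphi^q}(B_R)$, also after the subtracted constant is restored. As
$B_R\subset\Omega$ was arbitrary, $u\in W^{1,\varphi^q}_{\mathrm{loc}}(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the
calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984),
125--145.

\bibitem{AP} K. Adimurthi and N. C. Phuc, \emph{Global Lorentz and
Lorentz--Morrey estimates below the natural exponent for quasilinear
equations}, arXiv:1412.4833.

\bibitem{BBK} S. Baasandorj, S.-S. Byun and W. Kim, \emph{Self-improving
properties of very weak solutions to double phase systems}, arXiv:2207.07853.

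\bibitem{BL} S.-S. Byun and M. Lim, \emph{Gradient estimates of very weak
solutions to general quasilinear elliptic equations}, arXiv preprint, February
2022.

\bibitem{DE} L. Diening and F. Ettwein, \emph{Fractional estimates for
non-differentiable elliptic systems with general growth}, Forum Math.
\textbf{20} (2008), 523--556.

\bibitem{FZ} D. Faraco and X. Zhong, \emph{A short proof of the self-improving
regularity of quasiregular mappings}, Proc. Amer. Math. Soc. \textbf{134}
(2006), 187--192.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on
geometric rigidity and the derivation of nonlinear plate theory from
three-dimensional elasticity}, Comm. Pure Appl. Math. \textbf{55} (2002),
1461--1506.

\bibitem{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial
derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973),
265--277.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial
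differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{IS} T. Iwaniec and C. Sbordone, \emph{Weak minima of variational
integrals}, J. Reine Angew. Math. \textbf{454} (1994), 143--161.

\bibitem{Ka} Y. Kaiho, \emph{On very weak solutions of certain elliptic systems
with double phase growth}, arXiv:2602.03044.

\bibitem{Le} J. L. Lewis, \emph{On very weak solutions of certain elliptic
systems}, Comm. Partial Differential Equations \textbf{18} (1993), 1515--1537.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of
solutions of second order elliptic divergence equations}, Ann. Scuola Norm.
Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{S1} S. Schiffer, \emph{$\mathcal A$-free truncation and higher
integrability of minimisers}, arXiv:2409.08713.

\bibitem{S2} S. Schiffer, \emph{Higher integrability of solutions to elliptic
equations under additional sign constraints}, arXiv:2601.12100.

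\bibitem{SS} S. Schiffer and A. Sharif, \emph{Very weak solutions of nonlinear
elliptic systems with Orlicz growth}, arXiv:2611.27385.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem{Zh} K. Zhang, \emph{A construction of quasiconvex functions with
linear growth at infinity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{19} (1992), 313--326.

\end{thebibliography}

\end{document}
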